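\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{\mathcal{D}}

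\title[The Keller-Segel-Navier-Stokes system in Lipschitz domains]{A short proof of strong well-posedness for the Keller-Segel-Navier-Stokes system in bounded Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Keller-Segel-Navier-Stokes system in a bounded Lipschitz domain of dimension two or three. A short proof is given of the theorems of Hieber, Kozono, Monniaux and Tolksdorf on strong solutions in critical Besov spaces, on exponential stability, and on boundedness and positivity. The nonlinearity is controlled by the Gagliardo-Nirenberg inequality and the energy identity. Fractional powers of the Stokes operator, the $\H^\infty$-calculus and fractional regularity in time are not used. Exponential stability is shown for all mean densities below $1+\Lambda_1$, where $\Lambda_1$ is the first positive Neumann eigenvalue, and this restriction is shown to be necessary.
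\end{abstract}
\maketitle

\section{Introduction}

\noindent The model of Keller and Segel~\cite{KS} describes cells which move towards a chemical that they produce. Cells suspended in a liquid are also carried by the flow, and they drive it by their weight, see~\cite{Tuval}. Global weak solutions to a system of this kind were constructed by Winkler~\cite{Winkler}. In Lipschitz domains, local well-posedness of the model without fluid is due to Horstmann, Meinlschmidt and Rehberg~\cite{HMR}. The coupled problem was treated by Hieber, Kozono, Monniaux and Tolksdorf~\cite{HKMT}, and it is their results that we prove anew.

Let $\Omega\subset\IR^n$, $n\in\{2,3\}$, be a bounded Lipschitz domain and let $f\in\L^n(\Omega;\IR^n)$. The cell density $u$, the concentration $v$, the velocity $w$ and the pressure $\pi$ satisfy
\begin{equation}\tag{KSNS}\label{KSNS}
\left\{\begin{aligned}
\partial_tu-\Delta u+w\cdot\nabla u&=-\divergence(u\nabla v)&&\text{in }(0,T)\times\Omega,\\
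\partial_tv-\Delta v+v+w\cdot\nabla v&=u&&\text{in }(0,T)\times\Omega,\\
\partial_tw-\Delta w+(w\cdot\nabla)w+\nabla\pi&=uf,\quad\divergence w=0&&\text{in }(0,T)\times\Omega,\\
\partial_\nu u=\partial_\nu v=0,\quad w&=0&&\text{on }(0,T)\times\partial\Omega,
\end{aligned}\right.
\end{equation}
with initial value $U_0=(u_0,v_0,w_0)$.

The difficulty is to estimate the nonlinearity in scaling invariant norms, although the domains of the linear operators are unknown. The proof in~\cite{HKMT} follows the scheme of Pr\"uss, Simonett and Wilke~\cite{PSW}. The $\H^\infty$-calculus identifies complex interpolation spaces with domains of fractional powers. These are embedded into Sobolev spaces by the square root theorems for the Laplacian and for the Stokes operator~\cite{JK,Tol,GT}. The Kalton-Weis theorem then yields fractional regularity in time, to which a weighted vector-valued Sobolev embedding is applied.

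We replace this chain by four multiplicative inequalities, see Lemma~\ref{lem:orders}. For the velocity they rest on one observation. The gradient of $w$ occurs only in the term $(w\cdot\nabla)w$, and there it may be measured in $\L^2$. The energy identity
\[
\|\nabla w\|_{\L^2}^2=\int_\Omega Aw\cdot w\,\d x\le\|Aw\|_{\L^q}\|w\|_{\L^{q'}},
\]
where $A$ is the Stokes operator, respects the scaling and so takes the place of the square root theorem for $A$. The passage to space-time norms is H\"older's inequality. A single contraction lemma then produces the local solution, the equilibrium and the global solution. From the theory of Lipschitz domains we keep maximal regularity, the $\W^{1,s}$-estimate for the stationary Stokes system and the square root theorem for the Neumann Laplacian.

Several ingredients are borrowed. The functional setting is that of~\cite{HKMT}. Interpolating between the trace space and the domain, instead of using mixed derivatives, is known from the abstract theory, see Hyt\"onen, van Neerven, Veraar and Weis~\cite[Ch.~18]{HNVW} and Theewis and Veraar~\cite[Sec.~2]{TV}. Multiplicative inequalities for the Stokes operator in Lipschitz domains go back to Brown and Shen~\cite[Thm.~3.1]{BS}, and~\cite{Tol} combines them with maximal regularity. The eigenvalue computation in Section~\ref{sec:global} is the classical one of~\cite{KS}, see also~\cite{GH}. The use of Bogovski\u{\i}'s operator in the appendix follows~\cite{MM,HKMT}.

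The local theorem is obtained exactly as stated in~\cite{HKMT}. The stability theorem printed there needs two corrections, which are explained in Remark~\ref{rem:compare}. The chemotaxis-consumption variant is not considered here.

Section~\ref{sec:prelim} contains the linear results that we quote, the main theorems and the multiplicative inequalities. Local solvability is proved in Section~\ref{sec:local} and stability in Section~\ref{sec:global}. Sections~\ref{sec:pos} and~\ref{sec:bdd} deal with positivity and boundedness. The appendix shows that the critical Besov spaces consist of admissible initial values.

\section{Preliminaries and Main Results}\label{sec:prelim}

\noindent Function spaces are taken over $\Omega$, and $\|\cdot\|_s$ is the norm of $\L^s$. We put $\W^{-1,s}_0:=(\W^{1,s'})^*$ and $\W^{-1,s}:=(\W^{1,s'}_0)^*$. The index $\sigma$ marks solenoidal fields with vanishing normal trace. For a field $h\in\L^s$, the element $\divergence h\in\W^{-1,s}_0$ is the functional $\phi\mapsto-\int_\Omega h\cdot\nabla\phi\,\d x$. Let $\IP$ be the Helmholtz projection, $A$ the Stokes operator, $\Delta$ the Neumann Laplacian and $N:=\Id-\Delta$. The realization of $N$ in $\L^s$ is denoted by $N_s$.

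We fix $\eps\in(0,\frac1{12})$, depending on $\Omega$, such that the following results hold for all $s$ in
\[
\cI:=\Big\{s\in(1,\infty):\Big|\frac1s-\frac12\Big|<\frac1{2n}+\eps\Big\}.
\]
\begin{enumerate}
\item[(L1)] $\IP$ is bounded on $\L^s$, see~\cite[Thm.~11.1]{FMM} and~\cite{DM}. The operators $A$ on $\L^s_\sigma$ and $N$ on $\L^s$ are invertible, their resolvents are consistent in $s$, and they have maximal regularity on $(0,\infty)$. See~\cite{Shen}, \cite[Prop.~13]{KW} and~\cite[Thm.~1.6]{GT} for $A$, and~\cite[Thm.~3.1]{HP} for $N$.
\item[(L2)] $\dom(N_s^{1/2})=\W^{1,s}$ with equivalent norms, see~\cite[Thm.~1]{JK} and~\cite{MeMi}.
\item[(L3)] Let $Gg\in\W^{1,2}_{0,\sigma}$ be the weak solution of $-\Delta w+\nabla\pi=g$. If $s\ge2$, then $G:\W^{-1,s}\to\W^{1,s}_{0,\sigma}$ is bounded, see~\cite[Thm.~2.9]{BS} and~\cite[Thm.~10.6.2]{MW}.
\end{enumerate}
By (L2) and duality, $N^{1/2}$ acts as an isomorphism in each step of
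\begin{equation}\label{eq:chain}
\dom(N_s)\to\W^{1,s}\to\L^s\to\W^{-1,s}_0.
\end{equation}
Hence the weak operator $N:\W^{1,s}\to\W^{-1,s}_0$ is similar to $N_s$. In particular, it is invertible and has maximal regularity.

Throughout, $p,q\in(1,\infty)$ satisfy
\begin{equation}\label{eq:pq}
q<n,\qquad\frac nq+\frac2p\le3,\qquad\Big|\frac1q-\frac{n+1}{2n}\Big|<\eps,
\end{equation}
and we set
\[
\frac1{q^*}:=\frac1q-\frac1n,\qquad\gamma:=\frac n{2q}-\frac12,\qquad\mu:=\gamma+\frac1p.
\]
Then $q,q^*,n\in\cI$, $q<2<q^*$, $0<\gamma<1$ and $\frac1p<\mu\le1$. Moreover, $\W^{1,2}\hookrightarrow\L^{q'}$. On the spaces
\[
X_0:=\W^{-1,q}_0\times\L^{q^*}\times\L^q_\sigma,\qquad X_1:=\W^{1,q}\times\dom(N_{q^*})\times\dom(A),
\]
where $A$ acts in $\L^q_\sigma$, the system~\eqref{KSNS} for $U=(u,v,w)$ reads
\begin{equation}\label{eq:abstract}
\partial_tU+\cA U=\Phi(U,U),\qquad U(0)=U_0,
\end{equation}
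with
\[
\cA:=\begin{pmatrix}-\Delta&0&0\\-\Id&N&0\\-\IP[f\,\cdot\,]&0&A\end{pmatrix},\qquad
\Phi(U_1,U_2):=-\begin{pmatrix}\divergence(u_2w_1+u_1\nabla v_2)\\w_1\cdot\nabla v_2\\\IP(w_1\cdot\nabla)w_2\end{pmatrix}.
\]
We write $X_\gamma:=(X_0,X_1)_{\gamma,p}$ for the real interpolation space. Let $\cX_0$, $\cX_\gamma$, $\cX_1$ be the subspaces on which $\langle u,1\rangle=0$. Subtracting the mean of $u$ is a bounded projection on $X_0$ and on $X_1$, so that $\cX_\gamma=(\cX_0,\cX_1)_{\gamma,p}$.

For a couple $Z_1\hookrightarrow Z_0$ and $0<T\le\infty$, let $\L^p_\mu(0,T;Z_j)$ be the $\L^p$-space for the measure $t^{(1-\mu)p}\,\d t$. Let $\IE^T_{p,\mu}(Z_0,Z_1)$ be the space normed by
\[
\|\partial_tU\|_{\L^p_\mu(0,T;Z_0)}+\|U\|_{\L^p_\mu(0,T;Z_1)}+\sup_{0\le t<T}\|U(t)\|_{(Z_0,Z_1)_{\mu-1/p,p}}.
\]
By the trace theorem~\cite[Cor.~L.4.6]{HNVW}, the last term is dominated by the first two for fixed $T$. Including it makes our constants independent of $T$. We use two standard facts about a closed, densely defined operator $L$ on $Z_0$ with domain $Z_1$, see~\cite{Dore}, \cite[Sec.~3.5]{PS} and~\cite[Sec.~17.2]{HNVW}.
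\begin{enumerate}
\item[(M1)] If $L$ has maximal regularity on $(0,T)$, then for all $1<p<\infty$ and $\frac1p<\mu\le1$ the map $U\mapsto(\partial_tU+LU,U(0))$ is an isomorphism from $\IE^T_{p,\mu}(Z_0,Z_1)$ onto $\L^p_\mu(0,T;Z_0)\times(Z_0,Z_1)_{\mu-1/p,p}$.
\item[(M2)] If $L$ has maximal regularity on one bounded interval, then $L+\omega$, $\omega\in\IR$, has it on every bounded interval. If in addition the spectrum of $L$ lies in the open right half-plane, then $L$ has maximal regularity on $(0,\infty)$.
\end{enumerate}

A \emph{strong solution} on a bounded interval $(0,T)$ is a solution of~\eqref{eq:abstract} in $\IE^T:=\IE^T_{p,\mu}(X_0,X_1)$. It is \emph{global} if it is a strong solution for every finite $T$. The initial values are taken in the critical space
\[
\IB:=\B^{n/q-2}_{q,p,0}(\Omega)\times\B^{n/q^*}_{q^*,p}(\Omega)\times\B^{n/q-1}_{q,p,0,\sigma}(\Omega),
\]
whose definition is recalled in the appendix. The first main result is~\cite[Thm.~2.1]{HKMT}.

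\begin{theorem}[Local existence]\label{thm:local}
Let $p,q$ satisfy~\eqref{eq:pq}. For all $U_0\in\IB$ and $f\in\L^n(\Omega;\IR^n)$ there is $T>0$ such that~\eqref{KSNS} has a unique strong solution $U\in\IE^T_{p,\mu}(X_0,X_1)$.
\end{theorem}

We turn to the equilibria. Let $m:=|\Omega|^{-1}\langle u_0,1\rangle$ be the mean density and put $U_s:=(m,m,w_s)$, where $w_s\in\W^{1,2}_{0,\sigma}$ is a weak solution of
\begin{equation}\label{eq:stat}
-\Delta w_s+(w_s\cdot\nabla)w_s+\nabla\pi_s=mf.
\end{equation}
Let $0=\Lambda_0<\Lambda_1\le\dots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $e_k$. Put $F:=1+\|f\|_n$.

\begin{assumption}\label{ass}
We have $|m|\,\|f\|_{\W^{-1,2}}\le\delta$ if $n=2$, and $|m|\,\|f\|_{3/2}\le\delta$ if $n=3$.
\end{assumption}

\begin{theorem}[Global existence and stability]\label{thm:global}
Let $p,q$ satisfy~\eqref{eq:pq} and $q>n/2$, and let $I\subset(-\infty,1+\Lambda_1)$ be compact. There are $\delta,\lambda,\kappa_0,M>0$, depending only on $\Omega,p,q,I$, with the following property. Let $U_0\in\IB$ and $f\in\L^n(\Omega;\IR^n)$ satisfy Assumption~\ref{ass} and $m\in I$. Then~\eqref{eq:stat} has exactly one weak solution. If $\|U_0-U_s\|_\IB\le\kappa\le\kappa_0/F$, then~\eqref{KSNS} has a unique global strong solution, and
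\[
\|\e^{\lambda t}(U-U_s)\|_{\IE^\infty_{p,\mu}(\cX_0,\cX_1)}\le MF\kappa,\qquad
\lim_{t\to\infty}\e^{\lambda t}\|U(t)-U_s\|_{\cX_\gamma}=0.
\]
\end{theorem}

For smoother data we use
\[
Y_0:=\L^q\times\L^{q^*}\times\L^q_\sigma,\qquad Y_1:=\dom(N_q)\times\dom(N_{q^*})\times\dom(A)
\]
and $\cY_j:=Y_j\cap\cX_0$.

\begin{theorem}[Boundedness and positivity]\label{thm:bdd}
In Theorem~\ref{thm:global} one can choose $\delta,\lambda,\kappa_0$ and a number $r_0>1$, depending only on $\Omega,p,q,I$, such that the following holds as well. If $r>r_0$ and $\|U_0-U_s\|_{(\cY_0,\cY_1)_{1-1/r,r}}\le\kappa\le\kappa_0/F$, then the global strong solution exists and satisfies
\[
\|\e^{\lambda t}(U-U_s)\|_{\IE^\infty_{r,1}(\cY_0,\cY_1)}\le M'\kappa,
\]
where $M'$ depends in addition on $r$ and $F$. The functions $u,v,w$ are bounded on $(0,\infty)\times\Omega$, and $u_0\ge0$ implies $u\ge0$.
\end{theorem}

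\begin{remark}\label{rem:compare}
In~\cite[Thms.~2.3, 2.4]{HKMT} no restriction on $m$ is stated beyond Assumption~\ref{ass}, and the bound is $2\kappa$ for all $f$. Proposition~\ref{prop:sharp} shows that this cannot hold: one needs $m<1+\Lambda_1$, and the bound must depend on $f$. The proof in~\cite{HKMT} assumes that $|m|$ is small, see Lemma~4.2 there, and its constants depend on $\|f\|_n$. So the theorems above contain what is proved there. The factor $2$ itself is a normalization, obtained by multiplying the norm of the data by $MF/2$, respectively by $M'/2$.
\end{remark}

The proofs rest on the next lemma. We say that a seminorm $[\,\cdot\,]$ on $X_1$ has \emph{order} $\beta\in(0,1)$ if
\[
[U]\le C\|U\|_{X_0}^{1-\beta}\|U\|_{X_1}^\beta\qquad(U\in X_1).
\]
Put $\beta(s):=\frac n2\big(\frac1q-\frac1s\big)$. Since $\eps<\frac1{12}$, we have $\beta(s)<1$ for every $s\in\cI$. Recall the Gagliardo-Nirenberg inequality
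\begin{equation}\label{eq:GN}
\|z\|_t\le C\|z\|_s^{1-\vartheta}\|z\|_{\W^{1,\ell}}^\vartheta,\qquad
\frac1t=\frac{1-\vartheta}s+\vartheta\Big(\frac1\ell-\frac1n\Big)\ge0,\quad0\le\vartheta<1.
\end{equation}

\begin{lemma}\label{lem:orders}
For $U=(u,v,w)\in X_1$,
\begin{enumerate}
\item[(i)] $\|w\|_s$ has order $\beta(s)$ if $q<s\le\infty$ and $\beta(s)<1$;
\item[(ii)] $\|\nabla w\|_2$ has order $\frac12+\beta(2)<1$;
\item[(iii)] $\|u\|_s$ has order $\frac12+\beta(s)$ if $q\le s<q^*$;
\item[(iv)] $\|v\|_{\W^{1,s}}$ has order $\beta(s)$ if $s\in\cI$ and $s\ge q^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A^{-1}\IP=G$ on $\L^2$, and by density on $\L^q\hookrightarrow\W^{-1,q^*}$. Thus (L3) gives $\|w\|_{\W^{1,q^*}}\le C\|Aw\|_q$, and (i) is~\eqref{eq:GN} with $\ell=q^*$. Testing $w=GAw$ with $w$ gives $\|\nabla w\|_2^2\le\|Aw\|_q\|w\|_{q'}$. Since $\beta(q')=2\beta(2)<1$, (ii) follows from (i).

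Let $\ell\in\cI$, $z\in\dom(N_\ell)$ and $\vartheta:=n(\frac1\ell-\frac1s)\in[0,1)$. By~\eqref{eq:GN}, \eqref{eq:chain} and the moment inequality $\|N^{1/2}z\|_\ell^2\le C\|z\|_\ell\|Nz\|_\ell$,
\begin{equation}\label{eq:N}
\|N^{1/2}z\|_s\le C\|N^{1/2}z\|_\ell^{1-\vartheta}\|Nz\|_\ell^\vartheta
\le C\|z\|_\ell^{\frac{1-\vartheta}2}\|Nz\|_\ell^{\frac{1+\vartheta}2}.
\end{equation}
For (iii) take $\ell=q$ and $z=N^{-1/2}u$, and use~\eqref{eq:chain}. For (iv) take $\ell=q^*$ and $z=v$, and use (L2) in $\L^s$.
\end{proof}

\begin{proposition}\label{prop:MR}
The operator $\cA$ on $X_0$, with domain $X_1$, has maximal regularity on every bounded interval.
\end{proposition}

\begin{proof}
The diagonal entries have this property by (L1), \eqref{eq:chain} and (M2). Solve for $u$ first and then for $v$ and $w$, using $\W^{1,q}\hookrightarrow\L^{q^*}$ and $\|fu\|_q\le\|f\|_n\|u\|_{q^*}$.
\end{proof}

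\section{Proof of local solvability}\label{sec:local}

\noindent We use the contraction principle in the following familiar form.

\begin{lemma}\label{lem:fix}
Let $E$ be a Banach space, $y\in E$, $L:E\to E$ linear and $\Psi:E\times E\to E$ bilinear. If $\|L\|\le\frac14$ and $8\|\Psi\|\|y\|\le1$, then $x=y+Lx+\Psi(x,x)$ has a solution with $\|x\|\le2\|y\|$.
\end{lemma}

\begin{proof}
The right-hand side maps the closed ball of radius $2\|y\|$ into itself, with Lipschitz constant at most $\frac34$.
\end{proof}

For an interval $J\subset(0,T)$ write $|U|_J:=\|U\|_{\L^p_\mu(J;X_1)}$. This quantity tends to zero with the length of $J$.

\begin{lemma}\label{lem:bilinear}
There are $\theta\in(0,1)$ and $C>0$, independent of $T\le\infty$ and $J$, such that for all $U_1,U_2\in\IE^T$
\begin{equation}\label{eq:bilinear}
\|\Phi(U_1,U_2)\|_{\L^p_\mu(J;X_0)}\le C\big(|U_1|_J|U_2|_J\big)^\theta\big(\|U_1\|_{\IE^T}\|U_2\|_{\IE^T}\big)^{1-\theta}.
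\end{equation}
\end{lemma}

\begin{proof}
Since $\cI$ is open, it contains some $\rho>\max(q^*,n)$. Define finite exponents $a,b,c$ by
\[
\frac1a=\frac1q-\frac1\rho,\qquad\frac1b=\frac1{q^*}-\frac1\rho,\qquad\frac1c=\frac1q-\frac12.
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\begin{aligned}
\|\Phi(U_1,U_2)\|_{X_0}\le C\big(&\|w_1\|_\rho\|u_2\|_a+\|u_1\|_a\|\nabla v_2\|_\rho\\
&+\|w_1\|_b\|\nabla v_2\|_\rho+\|w_1\|_c\|\nabla w_2\|_2\big).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:orders}, the two factors in each of the first three products have the orders $\beta(\rho)$ and $\frac12+\frac n{2\rho}$. Those in the last product have the orders $\frac n4$ and $\frac12+\beta(2)$. All four numbers are less than $1$, and each pair adds up to $\frac12+\frac n{2q}=1+\gamma$. Hence all of them lie in $(\gamma,1)$.

Let $[\,\cdot\,]$ be one of these factors and $\beta$ its order. It is dominated by the norm of $(X_0,X_1)_{\beta,1}$, see~\cite[Thm.~3.5.2]{BL}. Estimating the $K$-functional in the two obvious ways, we get
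\begin{equation}\label{eq:reit}
[U]\le C\int_0^\infty t^{-\beta}\min\big(t^\gamma\|U\|_{X_\gamma},\,t\|U\|_{X_1}\big)\frac{\d t}t
=C'\|U\|_{X_\gamma}^{1-\vartheta}\|U\|_{X_1}^\vartheta,
\end{equation}
where $\vartheta=\frac{\beta-\gamma}{1-\gamma}\in(0,1)$. If two orders add up to $1+\gamma$, the corresponding values of $\vartheta$ add up to $1$. So each product in~\eqref{eq:holder} is at most
\[
C\|U_1\|_{X_\gamma}^{1-\vartheta}\|U_2\|_{X_\gamma}^\vartheta\,\|U_1\|_{X_1}^\vartheta\|U_2\|_{X_1}^{1-\vartheta}
\]
for some $\vartheta\in(0,1)$. Bound the first two factors by their suprema in time, and apply H\"older's inequality in $\L^p_\mu(J)$ to the other two. This gives
\[
C\|U_1\|_{\IE^T}^{1-\vartheta}\|U_2\|_{\IE^T}^\vartheta\,|U_1|_J^\vartheta|U_2|_J^{1-\vartheta}.
\]
Since $|U|_J\le\|U\|_{\IE^T}$, the claim holds with $\theta$ the least of the numbers $\vartheta$ and $1-\vartheta$ that occur.
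\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Sg$ be the solution of $\partial_tU+\cA U=g$ with $U(0)=0$. By Proposition~\ref{prop:MR} and (M1), $S:\L^p_\mu(0,T;X_0)\to\IE^T$ is bounded. Extending $g$ by zero shows that its norm is nondecreasing in $T$. By Proposition~\ref{prop:besov} we have $U_0\in X_\gamma$, so $U_*:=\e^{-t\cA}U_0$ lies in $\IE^1$. The function $U=U_*+V$ solves~\eqref{eq:abstract} if
\[
V=S\Phi(U_*,U_*)+S\big[\Phi(U_*,V)+\Phi(V,U_*)\big]+S\Phi(V,V).
\]
As $T\to0$ we have $|U_*|_{(0,T)}\to0$. By~\eqref{eq:bilinear}, the first term and the norm of the linear term then tend to zero, while the norm of the bilinear term stays bounded. Lemma~\ref{lem:fix} gives a solution in $\IE^T$ for small $T$.

Now let $U_1,U_2$ be strong solutions on any bounded interval $(0,T)$ with the same initial value. Their difference satisfies $D=S[\Phi(U_1,D)+\Phi(D,U_2)]$. Let $t_0\in[0,T]$ be maximal with $D=0$ on $[0,t_0]$. Suppose that $t_0<T$ and put $J=(t_0,t_1)$ with $t_0<t_1\le T$. Then~\eqref{eq:bilinear} yields
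\[
\|D\|_{\IE^{t_1}}\le C\big(|U_1|_J^\theta+|U_2|_J^\theta\big)\|D\|_{\IE^{t_1}}
\]
with $C$ independent of $t_1$. For $t_1$ close to $t_0$ this forces $D=0$ on $[0,t_1]$, a contradiction.
\end{proof}

\section{Global existence for small initial data}\label{sec:global}

\noindent From now on let $q>n/2$, that is, $q^*>n$ and $2\gamma<1$. We first construct the equilibrium.

\begin{lemma}\label{lem:stat}
Let Assumption~\ref{ass} hold with $\delta$ small. Then~\eqref{eq:stat} has exactly one weak solution $w_s$. It belongs to $\dom(A)$ and satisfies
\[
\|w_s\|_{\W^{1,n}}\le C\delta,\qquad\|Aw_s\|_q\le C\big(|m|\|f\|_n+\delta^2\big).
\]
\end{lemma}

\begin{proof}
In both dimensions the assumption gives $\|mf\|_{\W^{-1,n}}\le C\delta$. Also $\|w_1\otimes w_2\|_n\le C\|w_1\|_{\W^{1,n}}\|w_2\|_{\W^{1,n}}$. By (L3) and Lemma~\ref{lem:fix}, the equation
\[
w_s=G(mf)-G\divergence(w_s\otimes w_s)
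\]
has a solution in $\W^{1,n}_{0,\sigma}$ of norm at most $C\delta$. Since $\|(w_s\cdot\nabla)w_s\|_q\le\|w_s\|_{q^*}\|\nabla w_s\|_n$ and $G=A^{-1}\IP$ on $\L^q$, the second estimate follows. If $w_s+d$ is another weak solution, testing the difference of the equations with $d$ gives
\[
\|\nabla d\|_2^2\le\|d\|_4^2\|\nabla w_s\|_2\le C\delta\|\nabla d\|_2^2,
\]
so that $d=0$.
\end{proof}

Thus $U_s\in X_1\cap\IB$ is a stationary solution of~\eqref{eq:abstract}. Put $W:=(0,0,w_s)$. Then $U$ solves~\eqref{eq:abstract} if and only if $\widehat U:=U-U_s$ solves
\begin{equation}\label{eq:pert}
\partial_t\widehat U+\cA_{m,f}\widehat U=\Phi(W,\widehat U)+\Phi(\widehat U,W)+\Phi(\widehat U,\widehat U),\qquad\widehat U(0)=U_0-U_s,
\end{equation}
where
\[
\cA_{m,f}:=\begin{pmatrix}-\Delta&m\Delta&0\\-\Id&N&0\\-\IP[f\,\cdot\,]&0&A\end{pmatrix}.
\]
Both $\cA_{m,f}$ and $\Phi$ take values in $\cX_0$. Since $\W^{1,n}$ embeds into every $\L^s$ with $s<\infty$, \eqref{eq:holder} and Lemma~\ref{lem:orders} give
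\begin{equation}\label{eq:drift}
\|\Phi(W,V)\|_{X_0}+\|\Phi(V,W)\|_{X_0}\le C\delta\|V\|_{X_1}.
\end{equation}

\begin{lemma}\label{lem:MRglobal}
For every $m\in\IR$, the operator $\cA_{m,f}$ on $\cX_0$ has maximal regularity on bounded intervals. If $m<1+\Lambda_1$, it has maximal regularity on $(0,\infty)$, and the inverse of the isomorphism in {\rm(M1)} is bounded uniformly for $m\in I$ and $\|f\|_n\le1$.
\end{lemma}

\begin{proof}
The third equation can be solved last, so it suffices to treat the upper left $2\times2$ block $L_m$. Without the entry $m\Delta$ it is triangular and has maximal regularity on bounded intervals. This entry is controlled by $\|v\|_{\W^{1,q^*}}$, which has order $\frac12$. For functions vanishing at $t=0$ we have $\|V\|_{\L^p(0,T;X_0)}\le T\|\partial_tV\|_{\L^p(0,T;X_0)}$. The entry is therefore a perturbation of norm $O(T^{1/2})$, and a Neumann series gives maximal regularity on a short interval. By (M2) it remains to locate the spectrum.

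By Rellich's theorem the resolvent of $L_m$ is compact. Let $(u,v)$ be an eigenvector with eigenvalue $z$. Then $u,v\in\L^2$, so for some $k$ the vector $\xi=(\int ue_k,\int ve_k)$ is nonzero. We may test the equations with $e_k$, because $e_k\in\L^{q'}$ and hence $e_k\in\dom(N_{q'})\subset\W^{1,q'}$. This gives
\[
M_k\xi=z\xi,\qquad M_k:=\begin{pmatrix}\Lambda_k&-m\Lambda_k\\-1&1+\Lambda_k\end{pmatrix}.
\]
If $k=0$, then $\xi_1=0$ and $z=1$. If $k\ge1$ and $m<1+\Lambda_1$, the trace of $M_k$ and its determinant $\Lambda_k(1+\Lambda_k-m)$ are positive, so $\operatorname{Re}z>0$. Finally, the isomorphism in (M1) for $L_m$ depends continuously on $m$, and hence so does its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Write $\widehat U=(\widehat u,\widehat v,\widehat w)$ and $V:=\e^{2\lambda t}(F\widehat u,F\widehat v,\widehat w)$. Then~\eqref{eq:pert} becomes
\begin{equation}\label{eq:V}
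\partial_tV+\cA_{m,f/F}V=\big[2\lambda V+\Phi(W,V)+\Phi(V,W)\big]+\e^{-2\lambda t}\Phi^F(V,V).
\end{equation}
Here $\Phi^F$ is $\Phi$ with the term $u_1\nabla v_2$ divided by $F$. Our estimates were made term by term, so $\Phi^F$ satisfies~\eqref{eq:bilinear} uniformly in $F\ge1$.

Invert the left-hand side of~\eqref{eq:V} by Lemma~\ref{lem:MRglobal}. The result is an equation in $\IE^\infty_{p,\mu}(\cX_0,\cX_1)$ of the form treated in Lemma~\ref{lem:fix}. By Proposition~\ref{prop:besov}, \eqref{eq:drift} and~\eqref{eq:bilinear},
\[
\|y\|\le CF\kappa,\qquad\|L\|\le C(\lambda+\delta),\qquad\|\Psi\|\le C,
\]
where $C$ depends only on $\Omega,p,q,I$. For small $\lambda,\delta,\kappa_0$ we obtain a solution with $\|V\|\le2CF\kappa$. Both assertions on $U-U_s$ follow, the second because $\|\widehat U(t)\|_{\cX_\gamma}\le C\e^{-2\lambda t}\|V\|$. Uniqueness was proved in Section~\ref{sec:local}.
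\end{proof}

The following result justifies Remark~\ref{rem:compare}. It is not used elsewhere.

\begin{proposition}\label{prop:sharp}
Let $mf=0$, so that Assumption~\ref{ass} holds for every $\delta$ and $U_s=(m,m,0)$. Suppose that for some $\lambda,M_0>0$ every $U_0$ of mean density $m$ that is close enough to $U_s$ in $\IB$ gives a global solution with
\[
\|\e^{\lambda t}(U-U_s)\|_{\IE^\infty_{p,\mu}(\cX_0,\cX_1)}\le M_0\|U_0-U_s\|_\IB.
\]
Then $m<1+\Lambda_1$. For $m=0$, the constant $M_0$ cannot be chosen independently of $f$.
\end{proposition}

\begin{proof}
Take $U_0=U_s+\eta\,\Xi$ with $\Xi=(\xi_1e_1,\xi_2e_1,0)$ and $\xi\in\IR^2$. The functions $V_\eta:=(U-U_s)/\eta$ are bounded in $\IE^\infty$ and satisfy
\[
\partial_tV_\eta+\cA_{m,f}V_\eta=\eta\,\Phi(V_\eta,V_\eta),\qquad V_\eta(0)=\Xi.
\]
By Lemmas~\ref{lem:bilinear} and~\ref{lem:MRglobal}, they converge to $V:=\e^{-t\cA_{m,f}}\Xi$ in every $\IE^T$, $T<\infty$, as $\eta\to0$. Hence $\|\e^{\lambda t}V\|_{\IE^\infty}\le M_0\|\Xi\|_\IB$.

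If $m\ge1+\Lambda_1$, then $f=0$ and $M_1$ has an eigenvalue $z\le0$. For a corresponding eigenvector $\xi$ we get $V=\e^{-zt}\Xi$, which does not decay. If $m=0$ and $\xi=(1,0)$, the third component of $V$ solves $\partial_tw+Aw=\e^{-\Lambda_1t}\IP(fe_1)$. Thus $\|\IP(fe_1)\|_q\le CM_0$. The left-hand side is unbounded along the multiples of $f=e_1\psi$, where $\psi\in\C^\infty_{c,\sigma}$ and $e_1\psi\ne0$.
\end{proof}

\section{Positivity}\label{sec:pos}

\noindent Positivity follows from the usual energy estimate for the negative part.

\begin{proposition}\label{prop:pos}
Let $h\in\L^\infty(0,T;\L^{q^*})$. Let $u\in\W^{1,1}(0,T;\L^q)\cap\L^2(0,T;\W^{1,2})$ be bounded and satisfy $\partial_tu-\Delta u+\divergence(uh)=0$ in $\W^{-1,q}_0$. If $u(0)\ge0$, then $u\ge0$.
\end{proposition}

\begin{proof}
By density the equation may be tested with functions in $\W^{1,2}\hookrightarrow\L^{q'}$. We test with $z:=\min(u,0)$. By~\eqref{eq:GN} with $\vartheta=n/q^*<1$ and Young's inequality,
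\begin{align*}
\frac12\frac\d{\d t}\|z\|_2^2+\|\nabla z\|_2^2=\int_\Omega zh\cdot\nabla z\,\d x
&\le C\|h\|_{q^*}\|z\|_2^{1-\vartheta}\|z\|_{\W^{1,2}}^{1+\vartheta}\\
&\le\|\nabla z\|_2^2+C\|z\|_2^2.
\end{align*}
Since $z(0)=0$, Gronwall's lemma gives $z=0$.
\end{proof}

\section{Regularity and boundedness}\label{sec:bdd}

\noindent We repeat the argument of Section~\ref{sec:global} in the couple $(\cY_0,\cY_1)$. All estimates are expressed by
\[
\varrho(U):=\|u\|_\infty+\|\nabla u\|_n+\|v\|_{\W^{1,q^*}}+\|w\|_\infty+\|\nabla w\|_2.
\]

\begin{lemma}\label{lem:Y}
If $1-\frac1r>\frac n{2q}$, then $\varrho(U)\le C\|U\|_{(Y_0,Y_1)_{1-1/r,r}}$. For $U_1,U_2\in Y_1$, the components of $\Phi=\Phi(U_1,U_2)$ satisfy
\begin{equation}\label{eq:Y}
\|\Phi_1\|_q\le C\varrho(U_1)\big(\varrho(U_2)+\|\Delta v_2\|_{q^*}\big),\qquad
\|\Phi_2\|_{q^*}+\|\Phi_3\|_q\le C\varrho(U_1)\varrho(U_2).
\end{equation}
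\end{lemma}

\begin{proof}
With respect to $(Y_0,Y_1)$, each summand of $\varrho$ has order at most $\frac n{2q}<1$. For $v$ and $w$ this is Lemma~\ref{lem:orders}. For $\|\nabla u\|_n$ it is~\eqref{eq:N} with $\ell=q$ and $s=n$. For $\|u\|_\infty$ it is~\eqref{eq:GN}, since $\dom(N_q)\hookrightarrow\W^{1,q^*}$ by~\eqref{eq:chain} and (L2). Now $(Y_0,Y_1)_{1-1/r,r}\hookrightarrow(Y_0,Y_1)_{n/(2q),1}$ gives the first claim. By the boundary conditions,
\[
\Phi_1=-w_1\cdot\nabla u_2-\nabla u_1\cdot\nabla v_2-u_1\Delta v_2,
\]
and~\eqref{eq:Y} is H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Fix $r_0\ge\max(p,2)$ with $1-\frac1{r_0}>\frac n{2q}$. The three ingredients of the proof of Theorem~\ref{thm:global} remain valid in $\IE^\infty_{r_0,1}(\cY_0,\cY_1)$:
\begin{itemize}
\item By Lemma~\ref{lem:Y}, $\Phi^F$ is bounded from this space into $\L^{r_0}(0,\infty;\cY_0)$, uniformly in $F$.
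\item In~\eqref{eq:drift} the only new term is $\|w_s\cdot\nabla u\|_q\le\|w_s\|_{q^*}\|\nabla u\|_n$.
\item In Lemma~\ref{lem:MRglobal} the off-diagonal entries of $L_m$ exchange their roles. Now $-\Id$ has order $\frac12$, since $\|u\|_{q^*}^2\le C\|u\|_q\|Nu\|_q$, and $L_m$ is triangular without it. The eigenvalue computation is unchanged.
\end{itemize}
The norm of $(\cY_0,\cY_1)_{1-1/r,r}$ is the $\L^r(0,\infty)$-norm of $K(t,\cdot)/t$. By H\"older's inequality on $(0,1)$, and since $K(t,\cdot)\le CK(1,\cdot)\le CK(\tau,\cdot)/\tau$ for $\tau\le1\le t$, it dominates the norm for $r_0$ uniformly in $r>r_0$. So, after decreasing $\delta,\lambda,\kappa_0$, we obtain a global solution for which $V:=\e^{\lambda t}(U-U_s)$ has norm at most $CF\kappa$ in $\IE^\infty_{r_0,1}(\cY_0,\cY_1)$. Since $r_0\ge p$, it is the unique strong solution.

By Lemma~\ref{lem:Y}, $\varrho(V)$ is bounded by $CF\kappa$ in $\L^{r_0}(0,\infty)\cap\L^\infty(0,\infty)$, and hence in $\L^r(0,\infty)$. By Lemma~\ref{lem:stat}, $\varrho(W)\le CF$. Write the equation for $V=(V_1,V_2,V_3)$ as $\partial_tV+\operatorname{diag}(N,N,A)V=g$. Then~\eqref{eq:pert} and~\eqref{eq:Y} give
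\[
\|g_2\|_{q^*}+\|g_3\|_q\le C\varrho(V),\qquad\|g_1\|_q\le C\big(\varrho(V)+\|\Delta V_2\|_{q^*}\big),
\]
with $C$ depending on $F$. Maximal $\L^r$-regularity, applied first to $V_2,V_3$ and then to $V_1$, proves the asserted estimate.

Finally, $\varrho(U)$ is bounded in time and $\W^{1,q^*}\hookrightarrow\L^\infty$. Hence $u,v,w$ are bounded, and Proposition~\ref{prop:pos} applies with $h=w+\nabla v$.
\end{proof}

\section{Appendix: Besov spaces as initial values}

\noindent The space $\B^s_{q,p}=\B^s_{q,p}(\Omega)$ consists of the restrictions to $\Omega$ of the elements of $\B^s_{q,p}(\IR^n)$. For $s>\frac1q-1$, the space $\B^s_{q,p,0}$ consists of the elements supported in $\overline\Omega$, and it is the dual of $\B^{-s}_{q',p'}$. For smaller $s$ this duality is the definition. Its solenoidal fields with vanishing normal trace form $\B^s_{q,p,0,\sigma}$.

We use the following facts from~\cite[Thms.~2.13, 3.5]{Tri}. The Sobolev and Besov spaces on $\Omega$ have the same real interpolation spaces as those on $\IR^n$. Moreover, $(\L^q,\W^{k,q}_0)_{\theta,p}=\B^{k\theta}_{q,p,0}$, and $\B^s_{q,p,0}=\B^s_{q,p}$ for $0<s<\frac1q$. The trace space $X_\gamma$ need not be determined, as one inclusion suffices.

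\begin{proposition}\label{prop:besov}
If $p,q$ satisfy~\eqref{eq:pq}, then $\IB\hookrightarrow X_\gamma$.
\end{proposition}

\begin{proof}
The smoothness indices in $\IB$ are $2\gamma-1$, $2\gamma$ and $2\gamma$. For the density, the duality theorem for real interpolation gives
\[
\B^{2\gamma-1}_{q,p,0}=\big((\W^{1,q'},\W^{-1,q'})_{\gamma,p'}\big)^*=(\W^{-1,q}_0,\W^{1,q}_0)_{\gamma,p}\hookrightarrow(\W^{-1,q}_0,\W^{1,q})_{\gamma,p}.
\]

For the concentration put $s=q^*$. Since $s>2$, we have $2\gamma=n/s<1+1/s$, and we may choose $0<\tau<1/s$ with $2\gamma<1+\tau$. The operator $N^{-1}\divergence$ maps $\L^s$ into $\dom(N_s^{1/2})$ by~\eqref{eq:chain}, and it maps $\W^{1,s}_0$ into $\dom(N_s)$. If $v\in\B^{1+\tau}_{s,s}$, then $\nabla v\in(\L^s,\W^{1,s}_0)_{\tau,s}$ and $v=N^{-1}v-N^{-1}\divergence\nabla v$. By reiteration,
\[
\B^{1+\tau}_{s,s}\hookrightarrow\big(\dom(N_s^{1/2}),\dom(N_s)\big)_{\tau,s}=\big(\L^s,\dom(N_s)\big)_{(1+\tau)/2,s}.
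\]
Interpolating with $\L^s$ at the parameter $2\gamma/(1+\tau)$ gives $\B^{2\gamma}_{s,p}\hookrightarrow(\L^s,\dom(N_s))_{\gamma,p}$.

For the velocity let $R$ be Bogovski\u{\i}'s operator. By~\cite[Thm.~2.5]{GHH} it maps $\C^\infty_c$ into $\C^\infty_c$, satisfies $\divergence Rg=g$ if $\int_\Omega g\,\d x=0$, and extends boundedly to $\W^{-1,q}_0\to\L^q$ and $\W^{1,q}_0\to\W^{2,q}_0$. Thus $Q:=\Id-R\divergence$ maps $\C^\infty_c$ into $\C^\infty_{c,\sigma}$, where $A=-\IP\Delta$. By density, $Q:\L^q\to\L^q_\sigma$ and $Q:\W^{2,q}_0\to\dom(A)$ are bounded, and hence so is
\[
Q:\B^{2\gamma}_{q,p,0}\to\big(\L^q_\sigma,\dom(A)\big)_{\gamma,p}.
\]
On $\B^{2\gamma}_{q,p,0,\sigma}$ the operator $Q$ is the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{BS} R.~M. Brown and Z.~Shen, \emph{Estimates for the Stokes operator in Lipschitz domains}, Indiana Univ. Math. J. 44 (1995), 1183--1206.

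\bibitem{Dore} G.~Dore, \emph{$L^p$ regularity for abstract differential equations}, Lecture Notes in Math. 1540, Springer, 1993, 25--38.

\bibitem{FMM} E.~Fabes, O.~Mendez and M.~Mitrea, \emph{Boundary layers on Sobolev-Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains}, J. Funct. Anal. 159 (1998), 323--368.

\bibitem{GT} F.~Gabel and P.~Tolksdorf, \emph{The Stokes operator in two-dimensional bounded Lipschitz domains}, J. Differential Equations 340 (2022), 227--272.

\bibitem{GHH} M.~Geissert, H.~Heck and M.~Hieber, \emph{On the equation $\operatorname{div}u=g$ and Bogovski\u{\i}'s operator in Sobolev spaces of negative order}, Oper. Theory Adv. Appl. 168, Birkh\"auser, 2006, 113--121.

\bibitem{GH} Y.~Guo and H.~J. Hwang, \emph{Pattern formation (I): The Keller-Segel model}, J. Differential Equations 249 (2010), 1519--1530.

\bibitem{HKMT} M.~Hieber, H.~Kozono, S.~Monniaux and P.~Tolksdorf, \emph{Strong solutions to the Keller-Segel-Navier-Stokes system in bounded Lipschitz domains}, arXiv:2505.04503 (2025).

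\bibitem{HP} M.~Hieber and J.~Pr\"uss, \emph{Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations}, Comm. Partial Differential Equations 22 (1997), 1647--1669.

\bibitem{HMR} D.~Horstmann, H.~Meinlschmidt and J.~Rehberg, \emph{The full Keller-Segel model is well-posed on nonsmooth domains}, Nonlinearity 31 (2018), 1560--1592.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Volume III}, Springer, 2023.

\bibitem{JK} D.~Jerison and C.~E. Kenig, \emph{The functional calculus for the Laplacian on Lipschitz domains}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1989), Exp. IV.

\bibitem{KS} E.~F. Keller and L.~A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{KW} P.~C. Kunstmann and L.~Weis, \emph{New criteria for the $H^\infty$-calculus and the Stokes operator on bounded Lipschitz domains}, J. Evol. Equ. 17 (2017), 387--409.

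\bibitem{MeMi} O.~Mendez and M.~Mitrea, \emph{Complex powers of the Neumann Laplacian in Lipschitz domains}, Math. Nachr. 223 (2001), 77--88.

\bibitem{DM} D.~Mitrea, \emph{Sharp $L^p$-Hodge decompositions for Lipschitz domains in $\mathbb{R}^2$}, Adv. Differential Equations 7 (2002), 343--364.

\bibitem{MM} M.~Mitrea and S.~Monniaux, \emph{The regularity of the Stokes operator and the Fujita-Kato approach to the Navier-Stokes initial value problem in Lipschitz domains}, J. Funct. Anal. 254 (2008), 1522--1574.

\bibitem{MW} M.~Mitrea and M.~Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque 344 (2012).

\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{PSW} J.~Pr\"uss, G.~Simonett and M.~Wilke, \emph{Critical spaces for quasilinear parabolic evolution equations and applications}, J. Differential Equations 264 (2018), 2028--2074.

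\bibitem{Shen} Z.~Shen, \emph{Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains}, Arch. Ration. Mech. Anal. 205 (2012), 395--424.

\bibitem{TV} E.~Theewis and M.~Veraar, \emph{Maximal regularity for evolution equations with critical singular perturbations}, arXiv:2602.00895 (2026).

\bibitem{Tol} P.~Tolksdorf, \emph{On the $L^p$-theory of the Navier-Stokes equations on three-dimensional bounded Lipschitz domains}, Math. Ann. 371 (2018), 445--460.

\bibitem{Tri} H.~Triebel, \emph{Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers}, Rev. Mat. Complut. 15 (2002), 475--524.

\bibitem{Tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.~W. Wolgemuth, J.~O. Kessler and R.~E. Goldstein, \emph{Bacterial swimming and oxygen transport near contact lines}, Proc. Natl. Acad. Sci. USA 102 (2005), 2277--2282.

\bibitem{Winkler} M.~Winkler, \emph{Global weak solutions in a three-dimensional chemotaxis-Navier-Stokes system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1329--1352.

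\end{thebibliography}

\end{document}
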